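\documentclass{scrartcl}

\KOMAoptions{headings=normal}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{sub}{}[section]
\newtheorem{defn}[sub]{Definition}
\newtheorem{Remark}[sub]{Remark}
\newtheorem{Example}[sub]{Example}
\newtheorem{notation}[sub]{Notation}
\newtheorem{constr}[sub]{Construction}

\theoremstyle{plain}
\newtheorem{thm}[sub]{Theorem}
\newtheorem{lem}[sub]{Lemma}
\newtheorem{coro}[sub]{Corollary}
\newtheorem{prop}[sub]{Proposition}

\newcommand{\psh}{\mathrm{PSh}}
\newcommand{\Path}{\mathrm{Path}}
\newcommand{\isContr}{\mathrm{isContr}}
\newcommand{\isEquiv}{\mathrm{isEquiv}}
\newcommand{\Eq}{\mathrm{Eq}}

\title{Descent \& Strict Univalent Universes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{titlepage}
\maketitle
\begin{abstract}
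Given a Grothendieck topos with a cylinder object and a one-sided class of anodyne extensions, we show that the resulting fibrations are classified by strict univalent universes if and only if they satisfy descent up to homotopy. It follows that a right proper Cisinski model structure has strict univalent universes if and only if it presents an $\infty$-topos. In particular, presheaves on an arbitrary test category form a model of homotopy type theory. We also show that these universes are closed under parametrized higher inductive types such as pushouts, truncations and localizations.
\end{abstract}

\tableofcontents
\end{titlepage}

\section{Introduction}

\begin{sub}
Consider a Grothendieck topos $E$ with a \emph{Cisinski model structure}, that is, a cofibrantly generated model structure whose cofibrations are the monomorphisms. If it is right proper and presents an $\infty$-topos, then by Gepner and Kock \cite{gk} its small fibrations are classified up to homotopy by a univalent fibration. Homotopy type theory asks for a \emph{strict} universe, of which every small fibration is an actual pullback. Such universes were constructed by Voevodsky for simplicial sets \cite{kl}, and by Cisinski \cite{cisuniv} and Shulman \cite{shureedy} for presheaves on elegant Reedy categories. Later, Shulman found for every $\infty$-topos a presentation with strict universes \cite{shulman}. These constructions start from a description of the fibrations which is local on the base, given either by lifting conditions over representables or by additional algebraic structure.

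For a general Cisinski model structure no such description is available. The standard example is the model structure on presheaves on a test category \cite{cisinski}. As Cavallo and Sattler point out \cite[Section 1.1]{cs}, it was not known whether it supports homotopy type theory, even for the cube categories of \cite{bm}. The exceptions were the elegant ones \cite{cisuniv}, the cartesian cubes \cite{accrs} and the cartesian cubes with one connection \cite{cs}; see also \cite{csrev} for a recent model with reversals.
\end{sub}

\begin{sub}
The purpose of this article is to settle the question in general. We show that a right proper Cisinski model structure has strict univalent universes \emph{if and only if} it presents an $\infty$-topos, see Theorem \ref{modeltopos}. No simplicial enrichment and no knowledge of the fibrations is required. The theorem applies to every local test category, see Corollary \ref{test}. It also strengthens Shulman's theorem from a suitable presentation of a given $\infty$-topos to all of its right proper Cisinski presentations.

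The same method addresses a second problem. The higher inductive types of Lumsdaine and Shulman \cite{ls} are built with a fibrant replacement which does not preserve the size of fibers, and the closure of universes under parametrized higher inductive types is left open in \cite{ls} and \cite{shulman}. It is known for the cubical models of \cite{chm}. In Theorem \ref{hit} we prove it in all the model categories above, hence for every $\infty$-topos, for a class of types which contains pushouts, W-types, truncations and localizations.
\end{sub}

\begin{sub}
Our starting point is the idea of Nguyen's article \cite{nguyen}. If one imposes the homotopy lifting property for only one end of a cylinder, the resulting \emph{right fibrations} need not be the fibrations of a model structure on $E$. Nevertheless, those with a fixed target $B$ are the fibrant objects of a Contravariant model structure on $E/B$. We work only with this family of model structures. A map to $B$ is a right fibration exactly when it is a retract of its fibrant replacement in $E/B$, and we show that such retractions extend along monomorphisms of the base. Consequently, right fibrations which glue up to homotopy glue on the nose, see Theorem \ref{gluing}. This replaces the local description of fibrations. Our general result, Theorem \ref{universes}, is therefore one-sided, and it also produces universes of right fibrations, see Theorem \ref{directed}. For directed universes in simplicial settings, see \cite[Section 5.2]{cisinskibook}, \cite{cn} and \cite{crs}.
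\end{sub}

\begin{sub}
Several steps are adapted from earlier work. The construction of a universe by a small object argument is due to Shulman \cite{shureedy,shulman}, see also \cite{gss}. The extension of equivalences, and its use for univalence and fibrancy, follow \cite{kl}, \cite{cisuniv}, \cite{shureedy} and \cite{sattler}. That strict universes force descent is shown for type-theoretic model toposes in \cite{shulman}. We include proofs, since our hypotheses are different. To our knowledge, the new ingredients are Theorem \ref{gluing} and the small fibrant replacement of Proposition \ref{replacement}. All arguments use the axiom of choice, and we make no claims about constructive models.
\end{sub}

\section{Descent \& gluing}\label{secgluing}

\begin{sub}
Throughout, $E$ is the topos of sheaves on a small site $A$, and $I$ is an object equipped with a monomorphism $\partial I=\{0\}\sqcup\{1\}\to I$. For a monomorphism $i\colon K\to L$ and $\varepsilon=0,1$ we have the monomorphisms
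\[
\partial_\varepsilon\boxtimes i\colon \{\varepsilon\}\times L\cup I\times K\to I\times L,
\qquad
\partial I\boxtimes i\colon \partial I\times L\cup I\times K\to I\times L.
\]
A \emph{trivial fibration} is a map with the right lifting property against monomorphisms. The right adjoint $f_*$ of base change along $f$ is called \emph{pushforward}. It preserves trivial fibrations, since base change preserves monomorphisms.
\end{sub}

\begin{notation}
Given $X\to B$ and $B'\to B$, we write $X_{B'}$ for $X\times_BB'$. We say that $X$ has some property \emph{over $B'$} if the map $X_{B'}\to B'$ has it. If $X$ is an object over $B$, we regard $I\times X$ as an object over $B$ through the projection to $X$.
\end{notation}

\begin{defn}[{\cite[Definition 2.9]{nguyen}}]\label{anodyne}
A class of monomorphisms is a class of \emph{right anodyne extensions} if
\begin{enumerate}
\item it is the saturated class generated by a set $\Lambda$,
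\item it contains $\partial_1\boxtimes i$ for every monomorphism $i$,
\item it contains $\partial I\boxtimes i$ whenever it contains $i$.
\end{enumerate}
We fix such a class. A \emph{right fibration} is a map with the right lifting property against it. Exchanging the two ends of $I$ gives a left-handed version of everything below.
\end{defn}

\begin{thm}[Nguyen]\label{contra}
For every object $B$ there is a model structure on $E/B$ whose cofibrations are the monomorphisms and whose fibrant objects are the right fibrations with target $B$. Right anodyne extensions are trivial cofibrations, and a trivial cofibration with fibrant target is right anodyne. A map between fibrant objects is a fibration if and only if it is a right fibration.
\end{thm}

\begin{proof}
See \cite[Theorems 2.17 and 3.3, Proposition 2.23, Lemma 2.31]{nguyen}.
\end{proof}

\begin{sub}
We call the weak equivalences of this model structure \emph{equivalences over $B$}. The second part of the next lemma says that the missing end of the cylinder becomes available for homotopies which are constant in the base.
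\end{sub}

\begin{lem}\label{basic}
Let $B$ be an object.
\begin{enumerate}
\item Base change along any map $B'\to B$ preserves equivalences between right fibrations, as well as right anodyne extensions between right fibrations.
\item For every monomorphism $i\colon W\to Y$ over $B$, the map $\partial_0\boxtimes i$ is a trivial cofibration in $E/B$.
\end{enumerate}
\end{lem}

\begin{proof}
Base change preserves trivial fibrations, so the first claim of (1) is Ken Brown's lemma. The second follows, since trivial cofibrations with fibrant target are right anodyne.

For every $V$ over $B$ the map $\{1\}\times V\to I\times V$ is right anodyne. Hence the projection $I\times V\to V$ and its section $\{0\}\times V\to I\times V$ are equivalences over $B$. Therefore both $\{0\}\times Y\to\{0\}\times Y\cup I\times W$ and $\{0\}\times Y\to I\times Y$ are trivial cofibrations, and (2) follows by 2-out-of-3.
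\end{proof}

\begin{defn}\label{quasi}
A \emph{fibrant replacement} of $X\to B$ is a right anodyne extension $X\to Y$ over $B$ such that $Y\to B$ is a right fibration. We call $X\to B$ a \emph{right quasi-fibration} if it has a fibrant replacement such that $X_{B'}\to Y_{B'}$ is right anodyne for every map $B'\to B$.
\end{defn}

\begin{lem}\label{independent}
Right fibrations are right quasi-fibrations, and right quasi-fibrations are stable under base change. Every fibrant replacement of a right quasi-fibration stays right anodyne after any base change.
\end{lem}

\begin{proof}
Only the last claim needs an argument. Let $X\to Y$ be as in Definition \ref{quasi} and let $X\to Y'$ be another fibrant replacement. By lifting, we find a map $Y\to Y'$ under $X$ and over $B$. It is an equivalence between right fibrations, so $Y_{B'}\to Y'_{B'}$ is an equivalence over $B'$ by Lemma \ref{basic}. Thus $X_{B'}\to Y'_{B'}$ is a trivial cofibration with fibrant target.
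\end{proof}

\begin{defn}\label{cover}
A \emph{cellular cover} of $B$ is a family of maps to $B$ of one of two kinds.
\begin{itemize}
\item[(a)] The maps $B'\to B$ and $L\to B$ in a pushout square
\[
\begin{tikzcd}
K\rar\dar[swap]{i} & B'\dar\\
L\rar & B
\end{tikzcd}
\]
in which $i$ is a monomorphism.
\item[(b)] A well-ordered increasing chain of subobjects $B_\alpha$ with union $B$.
\end{itemize}
We say that right fibrations \emph{satisfy descent} if every map $X\to B$ which is a right fibration over each member of some cellular cover is a right quasi-fibration.
\end{defn}

\begin{sub}\label{toposgluing}
We use two facts about a cellular cover, which hold in any topos. First, an object over $B$ is the colimit of its base changes to the span in (a) or to the chain in (b). Second, given objects over the terms of the span or chain, with cartesian transition squares, their colimit is an object over $B$ which restricts to the given ones. In case (a) this is the adhesivity of toposes \cite{adhesive}. In case (b) it holds because filtered colimits commute with finite limits.
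\end{sub}

\begin{lem}\label{retraction}
Let $K\to L$ be a monomorphism and let $j\colon X\to Y$ be a right anodyne extension between right fibrations over $L$. Then every retraction $r\colon Y_K\to X_K$ of $j_K$ over $K$ extends to a retraction of $j$ over $L$.
\end{lem}

\begin{proof}
By Lemma \ref{basic} the map $j_K$ is right anodyne, hence so is its pushout $X\to X\cup Y_K$. By 2-out-of-3, the inclusion $X\cup Y_K\to Y$ is a trivial cofibration in $E/L$. Since $X$ is fibrant in $E/L$, there is a lift in the square
\[
\begin{tikzcd}[column sep=large]
X\cup Y_K\rar{(id,r)}\dar & X\dar\\
Y\rar\urar[dashed] & L,
\end{tikzcd}
\]
and this is the required retraction.
\end{proof}

\begin{thm}\label{gluing}
Suppose that right fibrations satisfy descent. If $X\to B$ is a right fibration over each member of a cellular cover of $B$, then it is a right fibration.
\end{thm}

\begin{proof}
Choose a fibrant replacement $j\colon X\to Y$ over $B$. By descent and Lemma \ref{independent}, over each member of the cover $j$ is a right anodyne extension between right fibrations. It suffices to construct a retraction of $j$ over $B$.

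In case (a), choose a retraction of $j_{B'}$ over $B'$. Its base change to $K$ is a retraction of $j_K$, which extends to a retraction of $j_L$ by Lemma \ref{retraction}. Since $Y=Y_{B'}\sqcup_{Y_K}Y_L$, and likewise for $X$, the two retractions define a retraction of $j$.

In case (b), we construct compatible retractions over the $B_\alpha$ by induction. Those chosen for $\beta<\alpha$ define a retraction over the subobject $\bigcup_{\beta<\alpha}B_\beta$ of $B_\alpha$, which extends over $B_\alpha$ by Lemma \ref{retraction}. Their union is a retraction of $j$.
\end{proof}

\begin{sub}
We identify an object $a$ of the site with the sheaf associated to the presheaf it represents. A sheaf is \emph{cyclic} if it is a quotient of some $a$. Up to isomorphism there is only a set of cyclic sheaves, and every sheaf is the union of its cyclic subobjects.
\end{sub}

\begin{coro}\label{unions}
Suppose that right fibrations satisfy descent, and let $B$ be the union of a family of subobjects. A map $X\to B$ which is a right fibration over each of them is a right fibration. In particular, right fibrations are closed under coproducts and are detected over the cyclic subobjects of their target.
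\end{coro}

\begin{proof}
Well-order the family as $(C_\alpha)$ and put $B_\alpha=\bigcup_{\beta<\alpha}C_\beta$. Then $B_{\alpha+1}$ is the pushout of $B_\alpha$ and $C_\alpha$ over their intersection. By Theorem \ref{gluing} and induction, $X$ is a right fibration over every $B_\alpha$.
\end{proof}

\begin{sub}
We will also need to modify a right fibration so that it has a prescribed restriction. This does not require descent.
\end{sub}

\begin{lem}\label{shrink}
Let $K\to L$ be a monomorphism, $Y\to L$ a right fibration, and $X\subseteq Y_K$ a subobject. Suppose that $X\to K$ is a right fibration and that $j\colon X\to Y_K$ is an equivalence over $K$. Let $Z\subseteq Y$ be the largest subobject with $Z_K\subseteq X$. Then $Z_K=X$, the map $Z\to L$ is a right fibration, and $Z\to Y$ is an equivalence over $L$.
\end{lem}

\begin{proof}
The subobject $Z$ exists since base change preserves unions. It contains $X$, so $Z_K=X$. The map $j$ is right anodyne and hence has a retraction $r$ over $K$. Lifting against $\partial I\boxtimes j$ gives a homotopy $h\colon I\times Y_K\to Y_K$ over $K$ which is constant on $X$ and has $h_0=id$ and $h_1=jr$.

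Since $Y_K\cap Z=X$, the identity of $Y$, the homotopy $h$ and the constant homotopy on $Z$ define a map
\[
\{0\}\times Y\cup I\times(Y_K\cup Z)\to Y
\]
over $L$. By Lemma \ref{basic}(2) it extends to $H\colon I\times Y\to Y$ over $L$. Over $K$, the image of $H_1$ is the image of $h_1$, which lies in $X$. Thus $H_1$ factors through $Z$, and $H$ exhibits $Z$ as a deformation retract of $Y$ over $L$. Both remaining claims follow.
\end{proof}

\section{Abstract universes}\label{secuniverses}

\begin{sub}\label{mu}
We begin with conventions on size. For a sheaf $X$, let $|X|$ be the cardinality of the set $\coprod_aX(a)$ of its sections. Fix an infinite cardinal $\mu$ which bounds the number of morphisms of $A$, the cardinality of $\Lambda$, and $|X|$ whenever $X$ is $I$, a cyclic sheaf, or the source or target of a map in $\Lambda$. If $\lambda>\mu$ is regular, then the union of a chain of monomorphisms of length $\lambda$ is computed sectionwise, since a covering sieve has at most $\mu$ elements. Hence a map from a sheaf $X$ with $|X|<\lambda$ to such a union factors through a term of the chain.
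\end{sub}

\begin{defn}
A regular cardinal $\kappa>\mu$ is \emph{admissible} if $\lambda^\mu<\kappa$ for all $\lambda<\kappa$. Examples are the cardinals $(2^\nu)^+$ for $\nu\geq\mu$ and the inaccessible cardinals above $\mu$. A sheaf $X$ is \emph{$\kappa$-small} if $|X|<\kappa$. A map $X\to B$ is \emph{$\kappa$-small} if all fibers of the maps $X(a)\to B(a)$ have cardinality less than $\kappa$.
\end{defn}

\begin{lem}\label{size}
Let $\kappa$ be admissible.
\begin{enumerate}
\item The $\kappa$-small sheaves are closed under subobjects, finite limits and colimits of size less than $\kappa$. A map with $\kappa$-small target is $\kappa$-small if and only if its source is.
\item The $\kappa$-small maps are closed under composition and base change. A map is $\kappa$-small if it is so over each member of a jointly epimorphic family.
\item Pushforward along a monomorphism or along a projection $I\times B\to B$ preserves $\kappa$-small maps. If $\kappa$ is inaccessible, so does pushforward along any $\kappa$-small map.
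\item A map between $\kappa$-small sheaves has a $\kappa$-small fibrant replacement.
\end{enumerate}
\end{lem}

\begin{proof}
A product of at most $\mu$ sets of cardinality less than $\kappa$ has cardinality less than $\kappa$. There are at most $2^\mu<\kappa$ sieves, so sheafification preserves $\kappa$-smallness. Together with regularity this gives (1) and the first half of (2). For the second half, a section $b$ of the base lifts to members of the family on a covering sieve. The fiber over $b$ embeds in the product of the fibers over the corresponding restrictions of $b$.

For (3), consider $X\to B'$ and $f\colon B'\to B$. The fiber of $f_*X$ over a section $a\to B$ embeds in a product of fibers of $X\to B'$, indexed by the sections of $a\times_BB'$. There are at most $\mu$ of these in the first two cases, and fewer than $\kappa$ in the last.

For (4), run the small object argument for $\Lambda$ for $\mu^+<\kappa$ steps, which suffices by \ref{mu}. Each step attaches fewer than $\kappa$ cells.
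\end{proof}

\begin{defn}\label{defuniverse}
Let $\pi\colon\widetilde U\to U$ be a $\kappa$-small right fibration. A \emph{classifying square} for a map $X\to B$ is a cartesian square
\[
\begin{tikzcd}
X\rar\dar & \widetilde U\dar{\pi}\\
B\rar & U.
\end{tikzcd}
\]
We call $\pi$ a \emph{$\kappa$-universe} if, for every monomorphism $K\to L$ and every $\kappa$-small right fibration $X\to L$, every classifying square for $X_K\to K$ extends to one for $X\to L$.
\end{defn}

\begin{Remark}
Taking $K=\emptyset$ shows that the pullbacks of $\pi$ are exactly the $\kappa$-small right fibrations. The stronger relative condition is the one used in type theory, where it is called \emph{realignment} \cite{gss}.
\end{Remark}

\begin{thm}\label{universes}
The following are equivalent.
\begin{enumerate}
\item Right fibrations satisfy descent.
\item Every map which is a right fibration over each member of a cellular cover is a right fibration.
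\item For every admissible $\kappa$ there is a $\kappa$-universe.
\end{enumerate}
\end{thm}

\begin{proof}
Conditions (1) and (2) are equivalent by Theorem \ref{gluing} and Lemma \ref{independent}. For the rest, note that compatible classifying squares over the members of a cellular cover of $B$ define a classifying square over $B$. Indeed, they define a commutative square by \ref{toposgluing}, and being cartesian can be checked over a jointly epimorphic family.

Assume (3), and let $X\to B$ be as in (2). Choose an admissible $\kappa$ for which it is $\kappa$-small, and a $\kappa$-universe $\pi$. In case (a), choose a classifying square over $B'$, restrict it to $K$ and extend it to $L$. In case (b), extend inductively from $\bigcup_{\beta<\alpha}B_\beta$ to $B_\alpha$. In both cases $X\to B$ is a pullback of $\pi$, hence a right fibration.

Now assume (1) and (2). Choose a set of representatives for the pairs consisting of a monomorphism $K\to C$ with cyclic target and a $\kappa$-small right fibration $X\to C$. We construct $\kappa$-small right fibrations $\pi_\alpha\colon\widetilde U_\alpha\to U_\alpha$ for $\alpha\leq\mu^+$, such that the $U_\alpha$ form a chain of monomorphisms and each $\pi_\alpha$ restricts to the earlier ones. Let $\pi_0$ be any $\kappa$-small right fibration, for instance the empty one. At limit ordinals take unions. At a successor put
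\[
U_{\alpha+1}=U_\alpha\sqcup_{\coprod K}\coprod C,
\qquad
\widetilde U_{\alpha+1}=\widetilde U_\alpha\sqcup_{\coprod X_K}\coprod X,
\]
where the coproducts run over all chosen pairs together with a cartesian square from $X_K\to K$ to $\pi_\alpha$. By \ref{toposgluing}, the new map restricts at each stage to the maps it was glued from. So it is a right fibration by (2) and Corollary \ref{unions}, and it is $\kappa$-small by Lemma \ref{size}.

Let $\pi\colon \widetilde U\to U$ be the last stage. If $K$ is a subobject of a cyclic sheaf $C$, every map $K\to U$ factors through some $U_\alpha$ with $\alpha<\mu^+$. Thus the condition of Definition \ref{defuniverse} holds for $K\to C$ by construction. For a general monomorphism $K\to L$, well-order the cyclic subobjects of $L$ as $(C_\alpha)$ and put $L_\alpha=K\cup\bigcup_{\beta<\alpha}C_\beta$. We extend a classifying square from $L_\alpha$ to $L_{\alpha+1}$ by extending its restriction along $L_\alpha\cap C_\alpha\to C_\alpha$, and we take unions at limit ordinals.
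\end{proof}

\begin{sub}
Universes are automatically univalent. To state this, we recall the type-theoretic object of equivalences. All of the following constructions commute with base change.
\end{sub}

\begin{constr}\label{paths}
For a right fibration $X\to B$ put $\Path_B(X)=X^I\times_{B^I}B$. By the last two axioms of Definition \ref{anodyne}, evaluation at $1$ is a trivial fibration $\Path_B(X)\to X$, and $\Path_B(X)\to X\times_BX$ is a right fibration. Thus $\Path_B(X)$ is a path object in $E/B$. By Lemma \ref{size}(3) it is $\kappa$-small over $B$ if $X$ is.

A map $w\colon X\to Y$ of right fibrations over $B$ factors through the mapping path object $M_w=X\times_Y\Path_B(Y)$, as a trivial cofibration $X\to M_w$ followed by a right fibration $M_w\to Y$. The latter is a trivial fibration if and only if $w$ is an equivalence over $B$.

For a right fibration $q\colon Z\to Y$, let $\isContr(q)$ be the pushforward of $\Path_Y(Z)$ along the first projection $Z\times_YZ\to Z$, regarded as an object over $Y$. Let $\isEquiv(w)$ be the pushforward of $\isContr(M_w\to Y)$ along $Y\to B$.

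Given a universe $\pi$, apply $\isEquiv$ to the generic map between two pullbacks of $\pi$. We obtain an object $\Eq$ over $U\times U$. A map $B\to\Eq$ consists of two maps $B\to U$, a map $w$ between the corresponding pullbacks of $\pi$, and a section of $\isEquiv(w)\to B$. We call $\pi$ \emph{univalent} if the second projection $\Eq\to U$ is a trivial fibration.
\end{constr}

\begin{lem}\label{isequiv}
If $\isEquiv(w)\to B$ has a section, then $w$ is an equivalence over $B$. If $w$ is an equivalence over $B$, then $\isEquiv(w)\to B$ is a trivial fibration.
\end{lem}

\begin{proof}
Write $q\colon Z\to Y$ for $M_w\to Y$. A section of $\isEquiv(w)$ amounts to a section $s$ of $q$ and a homotopy over $Y$ between $sq$ and the identity. Then $q$ is a fibration and a weak equivalence in $E/Y$, hence a trivial fibration. Conversely, if $q$ is a trivial fibration, so is $\Path_Y(Z)\to Z\times_YZ$. The claim follows since trivial fibrations are closed under pushforward and composition.
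\end{proof}

\begin{prop}\label{eep}
Let $K\to L$ be a monomorphism, let $X\to K$ and $Y\to L$ be right fibrations, and let $w\colon X\to Y_K$ be an equivalence over $K$. Then $w$ is the restriction of an equivalence $Z\to Y$ of right fibrations over $L$. If $X\to K$ and $Y\to L$ are $\kappa$-small with $\kappa$ admissible, then so is $Z\to L$.
\end{prop}

\begin{proof}
Let $M\to Y$ be the pushforward of the trivial fibration $M_w\to Y_K$ along the monomorphism $Y_K\to Y$. It is a trivial fibration and $M_K=M_w$. Lemma \ref{shrink}, applied to $X\subseteq M_K$, gives $Z\subseteq M$, and the composite $Z\to M\to Y$ is the required equivalence. The size estimate follows from Lemma \ref{size}.
\end{proof}

\begin{thm}\label{univalence}
For admissible $\kappa$, every $\kappa$-universe is univalent.
\end{thm}

\begin{proof}
Consider a lifting problem of a monomorphism $K\to L$ against $\Eq\to U$. It consists of right fibrations $Y\to L$ and $X\to K$ with classifying squares, a map $w\colon X\to Y_K$, and a section of $\isEquiv(w)$. By Lemma \ref{isequiv} and Proposition \ref{eep}, $w$ extends to an equivalence $w'\colon Z\to Y$ of $\kappa$-small right fibrations over $L$. The classifying square of $X$ extends to $Z$ by Definition \ref{defuniverse}. The section extends because $\isEquiv(w')\to L$ is a trivial fibration.
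\end{proof}

\begin{prop}\label{fibrant}
Let $\widetilde U\to U$ be a $\kappa$-universe with $\kappa$ admissible, and let $K\to L$ be a monomorphism of $\kappa$-small sheaves. Suppose that for every right fibration $X\to K$ and every fibrant replacement $X\to Y$ over $L$, the map $X\to Y_K$ is an equivalence over $K$. Then every map $K\to U$ extends to $L$.
\end{prop}

\begin{proof}
Let $X\to K$ be the pullback of the universe, and choose $Y$ to be $\kappa$-small by Lemma \ref{size}(4). Lemma \ref{shrink} gives a $\kappa$-small right fibration $Z\to L$ with $Z_K=X$. Now extend the classifying square.
\end{proof}

\begin{sub}
Over a large base, the small object argument does not preserve the size of fibers. For right quasi-fibrations we can avoid this by working over one cyclic subobject at a time.
\end{sub}

\begin{prop}\label{replacement}
Suppose that right fibrations satisfy descent. Every right quasi-fibration $P\to B$ has a fibrant replacement $P\to R$ such that, for every subobject $B'\subseteq B$,
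\begin{enumerate}
\item if $P$ is a right fibration over $B'$, then $P_{B'}=R_{B'}$,
\item if $P$ is $\kappa$-small over $B'$ for an admissible $\kappa$, then so is $R$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $B_0$ be the union of all subobjects over which $P$ is a right fibration. By Corollary \ref{unions}, $R_0:=P_{B_0}$ is a right fibration over $B_0$. For a cyclic subobject $C\subseteq B$, let $\kappa(C)$ be the least admissible cardinal greater than $|P_C|$. Well-order the cyclic subobjects as $(C_\alpha)$ so that $\kappa(C_\alpha)$ is non-decreasing, and put $B_\alpha=B_0\cup\bigcup_{\beta<\alpha}C_\beta$.

We construct right fibrations $R_\alpha\to B_\alpha$ under $P_{B_\alpha}$, each restricting to the earlier ones, such that $R_{\alpha+1}$ is $\kappa(C_\alpha)$-small over $C_\alpha$ and the map
\begin{equation}\label{corner}
P_{B_{\alpha+1}}\sqcup_{P_{B_\alpha}}R_\alpha\to R_{\alpha+1}
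\end{equation}
is right anodyne. At limit ordinals we take unions, which are right fibrations by Theorem \ref{gluing}. Each $P_{B_\alpha}\to R_\alpha$ is then a transfinite composite of pushouts of the earlier maps \eqref{corner}, hence a fibrant replacement.

For the successor step, write $C=C_\alpha$, $K=C\cap B_\alpha$ and $X=(R_\alpha)_K$. By Lemma \ref{independent} the map $P_K\to X$ is right anodyne. The sheaf $K$ is covered by $K\cap B_0$ and the $K\cap C_\beta$ for $\beta<\alpha$, so $X$ is $\kappa(C)$-small by Lemma \ref{size}. Form the pushout
\[
Q=P_C\sqcup_{P_K}X
\]
over $C$, note that $Q_K=X$, and choose a $\kappa(C)$-small fibrant replacement $Q\to Y$ over $C$. Then $P_C\to Y$ is a fibrant replacement of a right quasi-fibration, so $P_K\to Y_K$ is right anodyne. Hence $X\to Y_K$ is an equivalence over $K$.

Let $Z\subseteq Y$ be given by Lemma \ref{shrink}. By maximality it contains $Q$. The map $Q\to Z$ is a trivial cofibration with fibrant target in $E/C$, hence right anodyne. Put $R_{\alpha+1}=R_\alpha\sqcup_XZ$. This object restricts to $R_\alpha$ over $B_\alpha$ and to $Z$ over $C$, so it is a right fibration over $B_{\alpha+1}$ by Theorem \ref{gluing}. The source of \eqref{corner} is $R_\alpha\sqcup_XQ$, so \eqref{corner} is a pushout of $Q\to Z$.

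Let $R$ be the last stage. Property (1) holds by the choice of $B_0$. In the situation of (2) we have $\kappa(C)\leq\kappa$ for every cyclic $C\subseteq B'$, and Lemma \ref{size}(2) applies.
\end{proof}

\section{Examples}\label{secexamples}

\begin{sub}
We first apply the theory to the fibrations of a Cisinski model structure, and then construct higher inductive types in this setting. The last example is one in which the direction of the cylinder matters.
\end{sub}

\subsection{Cisinski model structures and test categories}

\begin{sub}
Suppose that $E$ carries a Cisinski model structure. Let $I$ be the subobject classifier, with the two points false and true. The projections $I\times V\to V$ are trivial fibrations. By 2-out-of-3, it follows that the trivial cofibrations satisfy Definition \ref{anodyne}. The right fibrations for this class are the fibrations, so we drop the word `right'. The model structure of Theorem \ref{contra} is the usual one on $E/B$, since both have the same cofibrations and fibrant objects.

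All objects are cofibrant, so pushouts along monomorphisms and unions of well-ordered chains are homotopy colimits. If $E$ is right proper, the next lemma identifies the quasi-fibrations with the \emph{sharp maps} of Rezk \cite{rezk}.
\end{sub}

\begin{lem}\label{sharp}
Suppose that $E$ is right proper. A map $P\to B$ is a quasi-fibration if and only if $P_{B'}\to P_{B''}$ is a weak equivalence for every weak equivalence $B'\to B''$ over $B$. Consequently:
\begin{enumerate}
\item Quasi-fibrations are closed under composition.
\item Quasi-fibrations with target $B$ are closed in $E/B$ under pushouts along monomorphisms and unions of well-ordered chains.
\item Pushforward along a quasi-fibration preserves fibrations.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P\to R$ be a fibrant replacement. Given a weak equivalence $B'\to B''$ over $B$, consider the square
\[
\begin{tikzcd}
P_{B'}\rar\dar & P_{B''}\dar\\
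R_{B'}\rar & R_{B''}.
\end{tikzcd}
\]
The bottom map is a weak equivalence by right properness. If $P$ is a quasi-fibration, so are the vertical maps, and hence the top one. Conversely, assume the condition, and factor a given map $B'\to B$ as a weak equivalence $B'\to B''$ followed by a fibration. The right vertical map is then a weak equivalence by right properness, hence so is the left one.

Assertion (1) is immediate from the criterion. For (2), these colimits are homotopy colimits and commute with base change. For (3), base change along a quasi-fibration preserves trivial cofibrations.
\end{proof}

\begin{sub}\label{htt}
We recall the characterization of $\infty$-toposes by descent \cite[Theorem 6.1.0.6 and Section 6.1.3]{lurie}. A presentable $\infty$-category is an $\infty$-topos if and only if its colimits are universal and, for every cartesian transformation $(X_j\to B_j)_j$ of small diagrams, each map $X_j\to B_j$ is the pullback of the induced map on colimits. It suffices to check the second condition for coproducts and pushouts.
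\end{sub}

\begin{thm}\label{modeltopos}
Let $E$ be a Grothendieck topos with a right proper Cisinski model structure. The following are equivalent.
\begin{enumerate}
\item The model category $E$ presents an $\infty$-topos.
\item For every admissible $\kappa$ there is a $\kappa$-universe $\widetilde U\to U$ of fibrations.
\end{enumerate}
Moreover, every such universe is univalent and has a fibrant base $U$.
\end{thm}

\begin{proof}
Assume (1). By Theorem \ref{universes} it suffices to verify descent. Let $X\to B$ be a fibration over the members of a cellular cover, and let $(B_j)$ be the corresponding span or chain. Then $B$ and $X$ are the homotopy colimits of $(B_j)$ and $(X_{B_j})$. By right properness, the transformation $(X_{B_j}\to B_j)$ is homotopy cartesian. By \ref{htt}, each $X_{B_j}$ is the homotopy pullback of $X$ along $B_j\to B$. This means that for a fibrant replacement $X\to Y$ over $B$, the maps $X_{B_j}\to Y_{B_j}$ are weak equivalences. They are maps between fibrations, so for any $B'\to B$ they remain weak equivalences after base change to $B'\times_BB_j$. Passing to homotopy colimits, we see that $X_{B'}\to Y_{B'}$ is a weak equivalence. Thus $X\to B$ is a quasi-fibration.

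Assume (2). The $\infty$-category presented by $E$ is presentable, since the model structure is combinatorial. Its colimits are universal, since base change along a fibration is a left Quillen functor. A family of maps can be represented by fibrations. Their coproduct is a fibration by Corollary \ref{unions} and restricts to the given ones, which proves the condition of \ref{htt} for coproducts.

A cartesian transformation of spans can be represented by a span of monomorphisms $B_1\leftarrow B_0\to B_2$, fibrations $X_j\to B_j$, and weak equivalences $X_0\to(X_j)_{B_0}$ over $B_0$ for $j=1,2$. By Proposition \ref{eep} we may replace $X_1$ and $X_2$ so that these weak equivalences are isomorphisms. Then the map $X_1\sqcup_{X_0}X_2\to B_1\sqcup_{B_0}B_2$ restricts to the maps $X_j\to B_j$, and it is a fibration by Theorem \ref{universes}. So the $X_j$ are its homotopy pullbacks, which proves (1).

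Univalence is Theorem \ref{univalence}. For fibrancy, let $K\to L$ be a generating trivial cofibration, $X\to K$ a fibration, and $X\to Y$ a fibrant replacement over $L$. By right properness $Y_K\to Y$ is a weak equivalence, hence so is $X\to Y_K$. Proposition \ref{fibrant} shows that every map $K\to U$ extends to $L$.
\end{proof}

\begin{Remark}
In this generality fibrations are not detected over representables, so the cyclic subobjects in Corollary \ref{unions} cannot be replaced by them. Consider $G$-simplicial sets for a non-trivial group $G$, with the injective model structure. The map $EG\to\ast$ is a trivial fibration over every representable $G\times\Delta^n$. It is a weak equivalence without a section, so it is not a fibration.
\end{Remark}

\begin{coro}\label{typetheory}
Suppose that the conditions of Theorem \ref{modeltopos} hold, and let $\kappa>\mu$ be inaccessible. The $\kappa$-small fibrations are closed under composition, under the path objects $\Path_B$, and under pushforward along $\kappa$-small fibrations. They are classified by a univalent $\kappa$-universe with fibrant base $U_\kappa$. If $\kappa'>\kappa$ is inaccessible, we may arrange that $U_\kappa$ is a $\kappa'$-small subobject of $U_{\kappa'}$, over which the larger universe restricts to the smaller one.
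\end{coro}

\begin{proof}
Combine Theorem \ref{modeltopos} with Lemmas \ref{size} and \ref{sharp}. Started from the empty map, the construction in Theorem \ref{universes} attaches fewer than $\kappa'$ cells in each of its $\mu^+$ steps, so $U_\kappa$ is $\kappa'$-small. We then take the $\kappa$-universe as the initial stage $\pi_0$ for the $\kappa'$-universe.
\end{proof}

\begin{Remark}\label{syntax}
Here $\Eq\to U\times U$ is a fibration by Lemma \ref{sharp}(3). The map $U\to\Eq$ which selects identities is a section of a trivial fibration. So $\Eq$ is a path object for $U$, which is the semantic form of the univalence axiom. Corollary \ref{typetheory} thus supplies the input for the usual coherence theorems, see \cite[Section 1]{kl}, \cite{lw} and \cite[Appendix A]{shulman}. Given enough inaccessible cardinals, these yield a model of type theory with $\Sigma$-, $\Pi$- and identity types and univalent universes. This is the sense in which we say that $E$ is a model of homotopy type theory.
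\end{Remark}

\begin{sub}
Let $A$ be a local test category. By \cite[Chapter 4]{cisinski}, $\psh(A)$ has a proper Cisinski model structure, whose weak equivalences are the maps inducing weak homotopy equivalences on nerves of categories of elements. It presents the $\infty$-category of spaces over the nerve of $A$, which is an $\infty$-topos. If $A$ is a test category, this is the $\infty$-category of spaces. Thus Theorem \ref{modeltopos} gives the following.
\end{sub}

\begin{coro}\label{test}
For every local test category $A$ and every admissible $\kappa$, the test model structure on $\psh(A)$ has a univalent $\kappa$-universe with fibrant base, and the conclusions of Corollary \ref{typetheory} hold. In particular this applies to all the cube categories shown to be test categories in \cite{bm}, including those with symmetries, diagonals and reversals.
\end{coro}

\subsection{Higher inductive types}

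\begin{sub}
In this subsection $E$ is a right proper Cisinski model category which presents an $\infty$-topos. Every $\infty$-topos has such a presentation \cite[Section 7]{gk}. As in \cite{ls}, we describe a higher inductive type by its algebras, and we express path constructors using the cylinder.
\end{sub}

\begin{defn}
A \emph{signature} over an object $\Gamma$ consists of quasi-fibrations $P\to\Gamma$ and $N\to\Gamma$ and a monomorphism $S\to D$ of quasi-fibrations over $N$. For $X$ over $\Gamma$, let $F(X)$ be the exponential $(X\times_\Gamma N)^S$ in $E/N$, with its evaluation map
\[
ev\colon F(X)\times_NS\to X.
\]
An \emph{algebra} is an object $X$ over $\Gamma$ with maps $P\to X$ and $e\colon F(X)\times_ND\to X$ over $\Gamma$, such that $e$ extends $ev$. An algebra $H$ is \emph{inductive} if every map of algebras $Y\to H$ which is a fibration has a section which is a map of algebras.
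\end{defn}

\begin{Example}
Inductivity expresses the dependent elimination rule together with its computation rules. We obtain the following types.
\begin{enumerate}
\item For the \emph{pushout} of fibrations $X_1\leftarrow X_0\to X_2$ over $\Gamma$, take $N=\emptyset$ and let $P$ be the double mapping cylinder $X_1\sqcup_{X_0}(I\times X_0)\sqcup_{X_0}X_2$. Binary sums and the empty type are obtained with $P=X_1\sqcup X_2$ and $P=\emptyset$.
\item For the \emph{W-type} of a fibration $S\to N$, take $P=\emptyset$ and $D=S\sqcup N$. For the natural numbers, take $P=S=N=\Gamma$ and $D=S\sqcup N$.
\item For the \emph{propositional truncation} of $P$, take $N=\Gamma$, $S=\partial I\times\Gamma$ and $D=I\times\Gamma$.
\item Let $D$ be the mapping cylinder of a map $S\to S'$ of fibrations over $N$. This gives the type from which the \emph{localization} of $P$ at a family of maps is defined in \cite[Section 2]{rss}. For $S'=N=\Gamma$ and $S$ the $(n+1)$-sphere over $\Gamma$, it is the \emph{$n$-truncation} of $P$.
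\end{enumerate}
In each case Lemma \ref{sharp} shows that we have a signature.
\end{Example}

\begin{thm}\label{hit}
Every signature over $\Gamma$ has an algebra $H$ with the following properties.
\begin{enumerate}
\item The map $H\to\Gamma$ is a fibration.
\item For every map $\Gamma'\to\Gamma$, the algebra $H_{\Gamma'}$ is inductive for the base change of the signature.
\item If $\kappa>\mu$ is inaccessible and $P$, $N$ and $D$ are $\kappa$-small over a subobject $\Gamma'\subseteq\Gamma$, then so is $H$.
\end{enumerate}
\end{thm}

\begin{proof}
The functor $F$ preserves monomorphisms and commutes with base change in $\Gamma$. By Lemma \ref{sharp}(3), it sends fibrations over $\Gamma$ to fibrations over $N$. We construct an increasing chain of fibrations $H_\alpha$ over $\Gamma$, indexed by the ordinals, and compatible maps
\[
e_\alpha\colon F_{<\alpha}\times_ND\to H_\alpha,
\qquad\text{where } F_{<\alpha}=\bigcup_{\beta<\alpha}F(H_\beta),
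\]
which extend $ev$. Each $H_\alpha$ is the fibrant replacement, given by Proposition \ref{replacement}, of a quasi-fibration $G_\alpha\to\Gamma$. Put $G_0=P$. For a limit ordinal $\alpha$, let $G_\alpha$ and $e_\alpha$ be the unions of the earlier $H_\beta$ and $e_\beta$. At a successor, form the pushout
\[
\begin{tikzcd}[column sep=large]
F(H_\alpha)\times_NS\ \cup\ F_{<\alpha}\times_ND\rar{(ev,e_\alpha)}\dar & H_\alpha\dar\\
F(H_\alpha)\times_ND\rar & G_{\alpha+1},
\end{tikzcd}
\]
whose bottom map defines $e_{\alpha+1}$. The objects $F(H_\beta)\times_NS$ and $F(H_\beta)\times_ND$ are quasi-fibrations over $\Gamma$ by Lemmas \ref{independent} and \ref{sharp}(1). For $\alpha>0$, the object $G_\alpha$ is built from these and the $H_\beta$ by unions of chains and pushouts along monomorphisms. Hence it is a quasi-fibration by Lemma \ref{sharp}(2).

We show that the chain stabilizes. Let $C\subseteq\Gamma$ be cyclic, and let $\lambda=\lambda(C)$ be the successor cardinal of $\max(\mu,|S_C|)$. By \ref{mu}, the union $G_\lambda$ has the right lifting property against $\Lambda$ over $C$. Thus $H_\lambda=G_\lambda$ over $C$, by Proposition \ref{replacement}(1). A section of $F(H_\lambda)_C$ consists of a section $a\to N_C$ and a map $a\times_NS\to(H_\lambda)_C$ over $C$. The source of this map has fewer than $\lambda$ sections, so the map factors through some $H_\beta$ with $\beta<\lambda$. Hence $F(H_\lambda)=F_{<\lambda}$ over $C$. By induction on $\alpha\geq\lambda$, using Proposition \ref{replacement}(1) again, we have $H_\alpha=H_\lambda$ over $C$, and the left vertical map of the pushout is an isomorphism over $C$.

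Choose an ordinal $\theta$ above all $\lambda(C)$ and put $H=H_\theta$. Then $F(H)=F_{<\theta}$, since this holds over every cyclic subobject. So $e_\theta$ makes $H$ an algebra, and (1) holds. In the situation of (3), let $C\subseteq\Gamma'$ be cyclic. By Lemma \ref{size}, Proposition \ref{replacement}(2) and induction, $H_\alpha$ is $\kappa$-small over $C$ for all $\alpha<\kappa$. Since $\lambda(C)<\kappa$, the same holds for $H$. This proves (3), by Lemma \ref{size}(2).

It remains to prove (2). Base change to $\Gamma'$ preserves the pushouts and unions above. The maps $G_\alpha\to H_\alpha$ remain trivial cofibrations, since the $G_\alpha$ are quasi-fibrations. We use nothing else about the chain, so we omit $\Gamma'$ from the notation. Let $q\colon Y\to H$ be a fibration and a map of algebras, and write $e_Y$ for the operation of $Y$. We construct compatible maps $s_\alpha\colon H_\alpha\to Y$, under $P$ and over $H$, such that
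\begin{equation}\label{hom}
s_\alpha\circ e_\alpha=e_Y\circ\bigl(F(s_\alpha)\times_ND\bigr)\quad\text{on } F_{<\alpha}\times_ND.
\end{equation}
It suffices to define $s_\alpha$ on $G_\alpha$, and then to lift against $G_\alpha\to H_\alpha$. On $G_0$ we use the given map $P\to Y$, and at limit ordinals we take the union. On $G_{\alpha+1}$ we use $s_\alpha$ together with the map
\[
e_Y\circ\bigl(F(s_\alpha)\times_ND\bigr)\colon F(H_\alpha)\times_ND\to Y.
\]
This map lies over $H$ because $q$ is a map of algebras. It agrees with $s_\alpha\circ ev$ on $F(H_\alpha)\times_NS$ because $e_Y$ extends evaluation, and with $s_\alpha\circ e_\alpha$ on $F_{<\alpha}\times_ND$ by \eqref{hom}. So we obtain a map on the pushout, and \eqref{hom} holds for $\alpha+1$. The map $s_\theta$ is the required section.
\end{proof}

\begin{Remark}
Properties (1) and (2) are the weak stability established in \cite{ls}, and (3) gives closure of the universes. Indeed, let $U_\kappa\subseteq U_{\kappa'}$ be as in Corollary \ref{typetheory}. Apply the theorem to the generic instance of one of the examples, with parameters in $U_{\kappa'}$. Over the subobject of parameters in $U_\kappa$, the fibration $H$ is classified by a map to $U_\kappa$. By Definition \ref{defuniverse} this extends to a classifying map to $U_{\kappa'}$. So the operation on the larger universe restricts strictly to the smaller one. We do not treat the whole scheme of \cite{ls}, in which the boundary of a constructor may be an arbitrary term in earlier recursive constructors.
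\end{Remark}

\subsection{Right fibrations of presheaves on categories}

\begin{sub}
Let $A$ be a small full subcategory of the category of non-empty small categories which contains $\Delta$. For example, if $A$ consists of the non-empty finite lattices, then $\psh(A)$ is the category of cubical sets with symmetries, diagonals and both connections \cite{sattlercubes}. Restriction $u^*\colon\psh(A)\to\mathbf{sSet}$ along the inclusion $u$ preserves limits and colimits, and it has a left adjoint $u_!$ with $u^*u_!\cong id$.

Let $I$ be represented by $[1]$. Call a monomorphism $j$ of $\psh(A)$ \emph{right anodyne} if $u^*j$ is a right anodyne extension of simplicial sets. This is a one-sided analogue of the induced model structures of \cite{hr}. The definition provides no explicit generators, but descent is easy to check.
\end{sub}

\begin{thm}\label{directed}
These maps form a class of right anodyne extensions, and the associated right fibrations satisfy descent. For every admissible $\kappa$ they have a univalent $\kappa$-universe $\widetilde U\to U$, and the simplicial set $u^*U$ is an $\infty$-category.
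\end{thm}

\begin{proof}
We use the following consequence of \cite[Theorem 3.2]{mr}. Given a colimit-preserving functor between locally presentable categories, each equipped with a saturated class generated by a set, the maps of the first class which are sent into the second form a saturated class generated by a set. This gives the first axiom of Definition \ref{anodyne}. The other two hold for simplicial sets \cite[Section 4.1]{nguyen}, and $u^*$ preserves the maps occurring in them.

The presheaf $u_!\partial\Delta^n$ is the colimit of the presheaves represented by the non-empty proper subsets of $[n]$. A functor $a\to[n]$ has a non-empty image, so this colimit is the presheaf of non-surjective functors to $[n]$. Hence $u_!$ preserves monomorphisms, compare \cite{sattlercubes}. It therefore preserves right anodyne extensions, and by adjunction $u^*$ preserves right fibrations.

Let $X\to B$ be a right fibration over the members of a cellular cover. Every simplex of $u^*B$ lifts to a member of the cover, so $u^*X\to u^*B$ has the right lifting property against right horns. If $X\to Y$ is a fibrant replacement over $B$, then $u^*X\to u^*Y$ is thus a right anodyne extension between right fibrations of simplicial sets. By Lemma \ref{basic} it stays right anodyne after any base change. Since $u^*$ preserves pullbacks, $X\to B$ is a right quasi-fibration. This proves descent, and Theorems \ref{universes} and \ref{univalence} give the universe.

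Finally, let $h\colon\Lambda^n_k\to\Delta^n$ be an inner horn inclusion and let $K\to L$ be $u_!h$. With the notation of Proposition \ref{fibrant}, the map $u^*X\to u^*(Y_K)$ is the derived unit of the adjunction $h_!\dashv h^*$ between Contravariant model structures. Since $h$ is a categorical equivalence, this adjunction is a Quillen equivalence \cite[Remark 2.1.4.11]{lurie}. So the map is a trivial cofibration with fibrant target, and $X\to Y_K$ is right anodyne. By Proposition \ref{fibrant} and adjunction, every inner horn in $u^*U$ has a filler.
\end{proof}

\end{document}
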